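\documentclass[11pt,reqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\SR{\mathscr{R}}
\newcommand\CE{\mathcal{E}}
\newcommand\CL{\mathcal{L}}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf\Large Covariant Riesz transform on differential forms:\\ the sharp range without volume or heat kernel bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
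\maketitle

\begin{abstract}
\noindent
We prove that on every complete weighted Riemannian manifold, a covariant Riesz transform on $k$-forms whose $L^2$-norm is at most $N$ is of weak type $(p_N,p_N)$, where $p_N=2N/(N+1)$. It is therefore bounded in $L^p$ for $p_N<p\le2$. Nothing else is assumed, the constants depend only on $N$ and $p$, and the range is optimal. We obtain weak type $(1,1)$ under a single Feynman--Kac condition, which follows from two of the three hypotheses of Cheng, Thalmaier and Wang. Both results come from a stopping-time argument which turns $L^p$-contractivity of a heat semigroup into weak type $(p,p)$ for its $L^2$-bounded Riesz transforms. As an application, we bound the Riesz transform on functions for a range of $p>2$, assuming only that the negative part of the Ricci curvature is subcritical.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $m$, with Laplace--Beltrami operator $\Delta\ge0$. Strichartz \cite{Str83} asked for which $p$ the Riesz transform $\nabla\Delta^{-1/2}$ is bounded in $L^p$. Bakry \cite{Bakry87} obtained all $1<p<\infty$ when $\Ric\ge0$. Coulhon and Duong obtained weak type $(1,1)$ from volume doubling and a heat kernel upper bound \cite{CD99}, and conjectured that no hypothesis is needed for $1<p\le2$ \cite{CD03}. Chen, Jiang, Li and Li \cite{CJLL} recently proved this conjecture by the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}. Ouhabaz \cite{Ou26} and Ba\~nuelos, Hormozi and Volberg \cite{BHV} have extended the method to wide classes of semigroups that are contractive in $L^1$.

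On differential forms, curvature enters through the Weitzenb\"ock formula, and its negative part destroys $L^1$-contractivity. The covariant Riesz transform $\nabla(\Delta^{(k)}+\sigma)^{-1/2}$ was bounded for $1<p\le2$ by Thalmaier and Wang \cite{ThW04} and by Baumgarth, Devyver and G\"uneysu \cite{BDG}, under conditions involving derivatives of the curvature. Cheng, Thalmaier and Wang \cite{CTW} removed the conditions on derivatives, but kept volume doubling and a pointwise heat kernel bound. For $p>2$, where stronger assumptions are used, see \cite{CTW2,HW}. In this paper we determine what is true for $p\le 2$ when no volume or heat kernel bound is available.

We first fix notation. Let $\mu=\e^h\vol$ with $h\in C^2(M)$, and let $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to $\mu$. All functions and forms are real. We write $\Omega^k_c$ for the smooth compactly supported $k$-forms, and $\delta_\mu$, $\nabla^*_\mu$ for the adjoints of $\d$, $\nabla$ in $L^2(\mu)$. The weighted Hodge Laplacian is
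\[
\Delta^{(k)}_\mu=\d\delta_\mu+\delta_\mu\d=\nabla_\mu^*\nabla+\SR^{(k)}_h,\qquad \SR_h^{(k)}=\SR^{(k)}-(\Hess h)^{(k)}.
\]
Here $\SR^{(k)}$ is the Weitzenb\"ock endomorphism and $(\Hess h)^{(k)}$ is $\Hess h$ acting as a derivation. Let $V_k(x)\ge0$ be the negative part of the lowest eigenvalue of $\SR_h^{(k)}(x)$. Put $\Delta_\mu=\Delta_\mu^{(0)}$ and
\[
T^{(k)}_\sigma=\nabla(\Delta^{(k)}_\mu+\sigma)^{-1/2}.
\]
Riesz transforms are set equal to zero on the kernel of the operator under the square root, and $L^p$-estimates are understood on $L^2\cap L^p$.

\begin{definition}
Let $0\le A<1$. The operator $\Delta_\mu-V_k+\sigma$ is \emph{strongly positive with constant $A$} if
\[
\int_M(V_k-\sigma)f^2\,\d\mu\le A\int_M|\d f|^2\,\d\mu,\qquad f\in C_c^\infty(M).
\]
\end{definition}

Let $p_t^{V_k}$ be the heat kernel of $\Delta_\mu-V_k$. The main theorem of Cheng, Thalmaier and Wang \cite[Theorem 1.2]{CTW} assumes that $\Delta_\mu-V_k+\sigma_3$ is strongly positive and that
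\begin{align}
\mu(B(x,\alpha r))&\le C\alpha^m\e^{\sigma_1(\alpha-1)r}\mu(B(x,r)),&& x\in M,\ r>0,\ \alpha>1,\tag{\bf LD}\label{LD}\\
p_t^{V_k}(x,x)&\le C\e^{\sigma_2t}\mu(B(x,\sqrt t))^{-1},&& x\in M,\ t>0.\tag{\bf UE}\label{UE}
\end{align}
It concludes that $T_\sigma^{(k)}$ is bounded in $L^p$, $1<p\le2$, for some $\sigma$. One can take $\sigma=0$ if all the $\sigma_i$ vanish.

Our first result assumes only that $T_\sigma^{(k)}$ is bounded in $L^2$, in the form
\begin{equation}\label{RN}
\|\nabla a\|_2^2\le N^2\big\langle(\Delta^{(k)}_\mu+\sigma)a,a\big\rangle,\qquad a\in\Omega_c^k.\tag{{\bf R}$_N$}
\end{equation}

\begin{theorem}\label{thm-main}
Suppose that \eqref{RN} holds for some $\sigma\in\R$ and $N\ge1$, and let $p_N=2N/(N+1)$. Then, with an absolute constant $C$,
\[
\mu\big(|T_\sigma^{(k)}a|>N\lambda\big)\le CN^4\lambda^{-p_N}\|a\|_{p_N}^{p_N},\qquad\lambda>0.
\]
For $p_N<p\le2$, the operator $T_\sigma^{(k)}$ is bounded in $L^p$, with a bound depending only on $N$ and $p$.
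\end{theorem}

By Kato's inequality $|\d|a||\le|\nabla a|$, strong positivity gives $\langle(\Delta^{(k)}_\mu+\sigma)a,a\rangle\ge(1-A)\|\nabla a\|_2^2$. Hence Theorem \ref{thm-main} has the following consequence.

\begin{corollary}\label{cor-A}
If $\Delta_\mu-V_k+\sigma$ is strongly positive with constant $A$, then $T_\sigma^{(k)}$ is of weak type $(p(A),p(A))$ and is bounded in $L^p$ for $p(A)<p\le2$, where
\[
p(A)=\frac{2}{1+\sqrt{1-A}}.
\]
In particular, if $\SR_h^{(k)}\ge-\sigma$ with $\sigma\ge0$, then $T_\sigma^{(k)}$ is of weak type $(1,1)$ with an absolute constant.
\end{corollary}

The last assertion removes the curvature-dimension condition from \cite[Corollary 1.5]{CTW}.

Our second result gives the whole range $1<p\le2$. Let $X_t$ be the diffusion generated by $-\Delta_\mu$, and let $\zeta$ be its lifetime.

\begin{theorem}\label{thm-FK}
Suppose that for some $K\ge1$ and $\sigma_0\ge0$,
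\begin{equation}\label{FK}
\mathbb E^x\exp\Big(\int_0^{t\wedge\zeta}V_k(X_s)\,\d s\Big)\le K\e^{\sigma_0t},\qquad x\in M,\ t>0.\tag{\bf FK}
\end{equation}
Let $\sigma>\sigma_0$ and $K_\sigma=K\sigma/(\sigma-\sigma_0)$. If $\sigma_0=0$, we also allow $\sigma=0$, with $K_0=K$. Then $\Delta_\mu-V_k+\sigma$ is strongly positive with constant $1-1/K_\sigma$, and, with an absolute constant $C$,
\[
\mu\big(|T_\sigma^{(k)}a|>\lambda\big)\le CK_\sigma^{5/2}\lambda^{-1}\|a\|_1,\qquad\lambda>0.
\]
Consequently $T_\sigma^{(k)}$ is bounded in $L^p$ for all $1<p\le2$.

Conditions \eqref{LD} and \eqref{UE} together imply \eqref{FK}, with $\sigma_0=0$ if $\sigma_1=\sigma_2=0$.
\end{theorem}

Thus Theorem \ref{thm-FK} contains \cite[Theorem 1.2]{CTW}, and shows that the strong positivity assumed there is redundant. By Khas'minskii's lemma, \eqref{FK} also holds whenever $\sup_x\int_0^{t}\e^{-s\Delta_\mu}V_k(x)\,\d s<1$ for some $t>0$. This covers every $V_k$ in the Kato class, whatever the volume growth.

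Without a condition such as \eqref{FK}, the exponents in Theorem \ref{thm-main} and Corollary \ref{cor-A} cannot be lowered.

\begin{theorem}\label{thm-sharp}
Let $0<A<1$ and $1\le p<p(A)$.
\begin{enumerate}[\rm i)]
\item For all $0\le k<m$ there is a complete weighted $m$-manifold on which, for $\sigma=-A$, the operator $\Delta_\mu-V_k+\sigma$ is strongly positive with constant $A$, while $T_\sigma^{(k)}$ is neither bounded in $L^{p(A)}$ nor of weak type $(p,p)$.
\item There are $k$ and a complete hyperbolic manifold, with $h=0$, on which $\Delta-V_k$ is strongly positive with constant $A$, while $T_0^{(k)}$ is not of weak type $(p,p)$.
\item There are $k$ and a complete weighted manifold on which $\Delta_\mu-V_k+2$ is strongly positive with constant $A$, while $T_\sigma^{(k)}$ is not of weak type $(p,p)$ for any $\sigma\ge2$.
\end{enumerate}
\end{theorem}

In ii) and iii) the degree and the dimension depend on $A$ and $p$. We do not claim optimality for a fixed degree under the restriction $\sigma\ge0$.

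By duality, our method also gives estimates for $p>2$.

\begin{theorem}\label{thm-d}
Let $\sigma\ge0$. The operator $\d(\Delta^{(k)}_\mu+\sigma)^{-1/2}$ is bounded in $L^p$ for $2N/(N+1)<p\le2$ if \eqref{RN} holds in degree $k$, and for $2\le p<2N/(N-1)$ if \eqref{RN} holds in degree $k+1$.

In particular, let $\Ric_h^\pm\ge0$ be the positive and negative parts of $\Ric-\Hess h$, and suppose that for some $0<A<1$,
\begin{equation}\label{subcritical}
\langle\Ric_h^-a,a\rangle\le A\big(\|\nabla a\|_2^2+\langle\Ric_h^+a,a\rangle\big),\qquad a\in\Omega_c^1.
\end{equation}
Then $\d\Delta_\mu^{-1/2}$ is bounded in $L^p$ for $1<p<2/(1-\sqrt{1-A})$.
\end{theorem}

We now compare these results with earlier work on negative potentials. The number $p(A)$ is the classical endpoint for $L^p$-contractivity of Schr\"odinger semigroups; see \cite{LSV} and the references there. Riesz transforms with subcritical potentials were treated by Assaad \cite{Assaad} under doubling and a Sobolev inequality. Condition \eqref{subcritical} was used by Magniez \cite{Magniez} and by Chen, Magniez and Ouhabaz \cite{CMO}, together with doubling and Gaussian bounds. These extra assumptions yield larger intervals, which depend on the dimension. Cometx \cite{Cometx} reached the upper exponent of Theorem \ref{thm-d} without them, but assumed a maximal inequality for the heat semigroup on $1$-forms.

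All our positive results follow from Theorem \ref{thm-general}, which concerns operators $L=\nabla_\mu^*\nabla+\SR\ge0$ on vector bundles. It states that \emph{if $\e^{-tL}$ is contractive in $L^p$ for some $1\le p<2$, then every first order Riesz transform of $L$ that is bounded in $L^2$ is of weak type $(p,p)$.} For $p=1$ this is a bundle version of the principle in \cite{CJLL,Ou26,BHV}, where the constants are better. The main novelty is the case $p>1$, in which the $L^1$-estimate behind the obstacle method is missing.

Our proof uses no obstacle problem. We apply to the data a product of resolvents of $L^{1/2}$ at dyadic scales, show that the resulting sequence behaves like a martingale, and stop it. The models are Doob's maximal inequality and Gundy's decomposition \cite{Gundy}. The energy created by stopping is controlled by averaging over the stopping level. For $k=0$ this gives a new proof of the Coulhon--Duong conjecture. A different stopping argument, for $p>2$ under a gradient estimate, appears in \cite{CDLY}.

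Section \ref{s2} contains the energy and maximal estimates for the resolvent sequence. In Section \ref{s3} we stop the sequence and prove Theorem \ref{thm-main}. Theorems \ref{thm-FK}, \ref{thm-sharp} and \ref{thm-d} are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}.

\section{Resolvent estimates}\label{s2}

\subsection{Preliminaries}\label{s21}

In Sections \ref{s2} and \ref{s3}, the manifold need not be complete, $h$ need only be $C^1$, and $C$ denotes absolute constants. Let $E\to M$ be a Euclidean vector bundle of finite rank with a metric connection $\nabla$. Let $\SR$ be a continuous field of symmetric endomorphisms of $E$. For compactly supported Lipschitz sections put
\[
Q(a,b)=\int_M\big((\nabla a,\nabla b)+(\SR a,b)\big)\,\d\mu,\qquad Q(a)=Q(a,a).
\]
We assume $Q\ge0$ and let $L$ be the Friedrichs extension of $\nabla_\mu^*\nabla+\SR$. Fix
\[
0<\beta\le1,\qquad p=\frac2{1+\beta}\in[1,2).
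\]
Our basic hypothesis is
\begin{equation}\label{H}
Q(a)\ge\beta^2\big\|\d|a|\big\|_2^2,\qquad a\in C_c^\infty(M,E).\tag{{\bf H}$_\beta$}
\end{equation}
It extends by approximation to compactly supported Lipschitz sections.

We often use the fact that two Lipschitz sections which agree on a set have the same derivative almost everywhere on that set. In particular, the differential of a finite maximum of Lipschitz functions equals, at almost every point, the differential of one of them.

\begin{lemma}\label{lem-contr}
If $\e^{-tL}$ is contractive in $L^p$ for all $t>0$, then \eqref{H} holds.
\end{lemma}

\begin{proof}
Let $p>1$ and $q=p/(p-1)$. By duality, $\e^{-tL}$ is contractive in $L^q$. For $u\in C_c^\infty(M,E)$, H\"older's inequality gives $\langle u-\e^{-tL}u,|u|^{q-2}u\rangle\ge0$. Hence $Q(u,|u|^{q-2}u)\ge0$, and by mollification this remains true for compactly supported Lipschitz $u$. Since $1-2/q=\beta$, the chain rule gives
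\[
Q(u,|u|^{q-2}u)=Q(w)-\beta^2\big\|\d|w|\big\|_2^2,\qquad w=|u|^{q/2-1}u.
\]
Given $a\in C_c^\infty(M,E)$, take $u=\max(|a|,\varepsilon)^{2/q-1}a$. Then $w=\min(1,|a|/\varepsilon)^{q/2-1}a$ tends to $a$ in $H^1$ as $\varepsilon\to0$, and \eqref{H} follows. If $p=1$, interpolate with $L^2$ and let the exponent decrease to $1$.
\end{proof}

For the rest of this section we assume \eqref{H}, and also $Q(a)\ge\varepsilon\|a\|_2^2$ for some $\varepsilon>0$. We work on a relatively compact open set $U$ with smooth boundary, taking $U=M$ if $M$ is compact. Integrals are over $U$ with respect to $\mu$, and $L$ stands for the Dirichlet realization on $U$. No estimate will depend on $\varepsilon$ or $U$.

Let $\CE$ be the space of finite linear combinations of eigensections of $L$. By elliptic regularity, its elements lie in $W^{2,q}(U)$ for all $q<\infty$. They are therefore Lipschitz on $\overline U$, and they vanish on $\partial U$. For $a\in\CE$ and a Lipschitz function $\theta$ on $\overline U$, the product rule gives
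\begin{equation}\label{IMS}
Q(\theta a)=\langle La,\theta^2a\rangle+\int|a|^2|\d\theta|^2.
\end{equation}

On the fibres of $E$ define the convex $C^1$ function
\[
\Phi(\xi)=\int_0^{|\xi|}\min(s,s^{p-1})\,\d s\le\min(|\xi|^2,|\xi|^p).
\]
Its gradient is $\Phi'(\xi)=\gamma(|\xi|)^2\xi$, where $\gamma(s)=\min(1,s^{p/2-1})$. For $a\in\CE$ put
\[
I(a)=\langle La,\Phi'(a)\rangle,\qquad J(a)=\int_{\{|a|\le1\}}\big|\d|a|\big|^2.
\]

\begin{lemma}\label{lem-basic}
Let $a\in\CE$. Then:
\begin{enumerate}[\rm i)]
\item $I(a)\ge\beta^2J(a)$;
\item $|\langle La,\psi a\rangle|\le2I(a)+\frac14\int|\d\psi|^2$ for every Lipschitz $\psi\colon\overline U\to[0,1]$ vanishing on $\{|a|>1\}$;
\item $\langle L^{1/2}a,\Phi'(a)\rangle\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta\ge0$ be Lipschitz and equal to $|a|^{p/2-1}$ on $\{|a|>1\}$. Since $\beta p/2=1-p/2$, we have $\beta|\d(\theta|a|)|=|a||\d\theta|$ on that set. Thus \eqref{IMS} and \eqref{H} give
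\begin{equation}\label{cancel}
\langle La,\theta^2a\rangle\ge\int_{\{|a|\le1\}}\Big(\beta^2\big|\d(\theta|a|)\big|^2-|a|^2|\d\theta|^2\Big).
\end{equation}
The choice $\theta=\gamma(|a|)$ proves i).

Next take $\theta=(\gamma(|a|)^2\pm\psi/2)^{1/2}$. Almost everywhere on $\{|a|\le1\}$ we have $\theta^2\ge1/2$ and $|\d\theta|^2\le|\d\psi|^2/8$. So \eqref{cancel} gives $I(a)\pm\frac12\langle La,\psi a\rangle\ge-\frac18\int|\d\psi|^2$, which is ii).

Finally, $\frac{\d}{\d t}\int\Phi(\e^{-tL}a)=-I(\e^{-tL}a)\le0$ by i). By convexity,
\[
\langle a-\e^{-tL}a,\Phi'(a)\rangle\ge\int\Phi(a)-\int\Phi(\e^{-tL}a)\ge0.
\]
Now iii) follows from $L^{1/2}a=\frac1{2\sqrt\pi}\int_0^\infty(a-\e^{-tL}a)\,t^{-3/2}\,\d t$.
\end{proof}

\subsection{Energy estimates for the resolvent sequence}

Fix $f\in\CE$ and put $\Lambda=\int\Phi(f)$. For $j\in\Z$ define
\[
u_j=\prod_{i\le j}\big(1+2^iL^{1/2}\big)^{-1}f,\qquad b_j=u_{j-1}-u_j=2^jL^{1/2}u_j.
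\]
These sections lie in one finite-dimensional subspace of $\CE$. In that subspace, $u_j-f=O(2^j)$ as $j\to-\infty$, and $u_j\to0$ faster than any exponential as $j\to+\infty$. This justifies the summations below. From the definition,
\begin{equation}\label{Lu}
4^jLu_j=2^jL^{1/2}b_j=2b_{j-1}-b_j,\qquad 4^jLb_j=8b_{j-2}-6b_{j-1}+b_j.
\end{equation}
Summing the first relation and using $\sum_jb_j=f$, we get
\begin{equation}\label{repr}
L^{-1/2}f=\sum_{j\in\Z}2^jb_j.
\end{equation}

For a radial $C^1$ function $\Psi$ on the fibres, let
\[
B_\Psi(\xi,\eta)=\Psi(\xi)-\Psi(\eta)-(\Psi'(\eta),\xi-\eta),\qquad Y_j^\Psi=2\Psi(u_{j-1})-\Psi(u_j).
\]
By \eqref{Lu}, $4^jLu_j=2(u_{j-2}-u_j)-3(u_{j-1}-u_j)$. This yields the pointwise identity
\begin{equation}\label{Ito}
4^j\big(Lu_j,\Psi'(u_j)\big)=Y^\Psi_{j-1}-Y^\Psi_j-2B_\Psi(u_{j-2},u_j)+3B_\Psi(u_{j-1},u_j).
\end{equation}
Write $B_j=B_\Phi(u_{j-1},u_j)$ and $B'_j=B_\Phi(u_{j-2},u_j)$. Both are nonnegative, and
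\begin{equation}\label{Bb}
B_j=\tfrac12|b_j|^2\quad\text{wherever } |u_{j-1}|\le1\text{ and }|u_j|\le1.
\end{equation}

\begin{lemma}\label{lem-energy}
We have
\[
\sum_j\int B_j\le\Lambda,\qquad\sum_j\Big(4^jI(u_j)+2\int B_j'\Big)\le4\Lambda,\qquad\sum_j4^jJ(u_j)\le4\beta^{-2}\Lambda.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem-basic} iii),
\[
\int\Phi(u_{j-1})-\int\Phi(u_j)=\int B_j+2^j\langle L^{1/2}u_j,\Phi'(u_j)\rangle\ge\int B_j.
\]
Summation gives the first bound. For the second, integrate \eqref{Ito} with $\Psi=\Phi$ and sum over $j$. The terms $\int(Y^\Phi_{j-1}-Y^\Phi_j)$ telescope to $\Lambda$, so the second sum in the statement equals $\Lambda+3\sum_j\int B_j$. The third bound follows from the second and Lemma \ref{lem-basic} i).
\end{proof}

We also need a gradient estimate for the differences $b_j$, after truncation. Put
\[
\kappa(s)=\min\big(1,(2-2s)_+\big),\qquad\tilde u_j=\kappa(|u_j|)u_j,\qquad\tilde b_j=\tilde u_{j-1}-\tilde u_j.
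\]
Then $\tilde b_j=b_j$ wherever $|u_{j-1}|\le1/2$ and $|u_j|\le1/2$.

\begin{lemma}\label{lem-trunc}
We have $\sum_j4^j\int\big|\d|\tilde b_j|\big|^2\le C\beta^{-4}\Lambda$.
\end{lemma}

\begin{proof}
Apply \eqref{IMS} with $\theta=\kappa(|u_j|)$, and Lemma \ref{lem-basic} ii) with $\psi=\theta^2$. Since $\kappa$ is $2$-Lipschitz and vanishes on $[1,\infty)$, we obtain $Q(\tilde u_j)\le2I(u_j)+8J(u_j)$. By \eqref{H},
\[
\beta^2\int\big|\d|\tilde b_j|\big|^2\le Q(\tilde b_j)\le2Q(\tilde u_{j-1})+2Q(\tilde u_j).
\]
Multiply by $4^j$, sum, and use Lemma \ref{lem-energy}.
\end{proof}

\subsection{A maximal estimate}

Here and in Section \ref{s3} we use the elementary inequality
\begin{equation}\label{geom}
\sum_j4^j\sum_{i\ge j-4}c_i\le C\sum_i4^ic_i,\qquad c_i\ge0.
\end{equation}

\begin{lemma}\label{lem-max}
We have $\mu\big(\sup_j|u_j|>1/8\big)\le C\beta^{-2}\Lambda$.
\end{lemma}

\begin{proof}
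Let $\Theta(\xi)=\int_0^{|\xi|}s(1-s)_+\,\d s$ and $Y_j=Y_j^\Theta$. Then $0\le\Theta\le\Phi$. The radial derivatives of $\Phi+\Theta$ and $\Phi-\Theta$ are nonnegative and nondecreasing. Both functions are therefore convex, so $|B_\Theta|\le B_\Phi$.

Let $\phi\colon\overline U\to[0,1]$ be Lipschitz. Multiply \eqref{Ito} for $\Psi=\Theta$ by $\phi$, integrate, and apply Lemma \ref{lem-basic} ii) with $\psi=\phi\,(1-|u_j|)_+$. This gives
\begin{equation}\label{mart}
\Big|\int\phi\,(Y_{j-1}-Y_j)\Big|\le4^j\Big(2I(u_j)+J(u_j)+\int|\d\phi|^2\Big)+\int(2B_j'+3B_j).
\end{equation}

Define $c>0$ by $2c=\int_0^{1/8}s(1-s)\,\d s$, and let $\eta(t)=\min(1,(t/c-1)_+)$. Fix $n\ge1$ and put
\[
\phi_j=\max_{j\le i\le n}\eta(Y_i)\quad(|j|\le n),\qquad\phi_{n+1}=0.
\]
Since $\Theta$ is constant outside the unit ball,
\[
\int|\d\phi_j|^2\le c^{-2}\sum_{i\ge j}\int|\d Y_i|^2\le C\sum_{i\ge j-1}J(u_i).
\]
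Hence \eqref{mart}, \eqref{geom} and Lemma \ref{lem-energy} give
\[
\sum_{|j|\le n}\Big|\int\phi_j(Y_{j-1}-Y_j)\Big|\le C\beta^{-2}\Lambda.
\]
On the other hand, $\phi_j\ge\phi_{j+1}$, and $Y_j>c$ wherever the inequality is strict. Summation by parts therefore gives
\[
\sum_{|j|\le n}\phi_j(Y_{j-1}-Y_j)=\phi_{-n}Y_{-n-1}-\sum_{|j|\le n}(\phi_j-\phi_{j+1})Y_j\le|Y_{-n-1}|-c\,\phi_{-n}.
\]
It follows that
\[
c\,\mu\Big(\max_{|i|\le n}Y_i>2c\Big)\le c\int\phi_{-n}\le\int|Y_{-n-1}|+C\beta^{-2}\Lambda.
\]
As $n\to\infty$, the last integral tends to $\int\Theta(f)\le\Lambda$. Thus $\mu(\sup_iY_i>2c)\le C\beta^{-2}\Lambda$.

Finally, $\Theta(u_j)=\sum_{i>j}2^{j-i}Y_i\le\sup_iY_i$. So $|u_j|>1/8$ implies $\sup_iY_i>2c$.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{s3}

Let $L$ be the operator on $M$ introduced at the start of Section \ref{s21}. Let $D$ be a first order differential operator with continuous coefficients, from $E$ to another Euclidean bundle, such that
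\begin{equation}\label{D}
\|Da\|_2^2\le Q(a),\qquad a\in C_c^\infty(M,E).
\end{equation}
Then $D$ extends by continuity to the form domain. We define $DL^{-1/2}$ as the $L^2$-contraction which maps $L^{1/2}a$ to $Da$ and vanishes on $\ker L$. By the spectral theorem,
\begin{equation}\label{eps}
D(L+\varepsilon)^{-1/2}=DL^{-1/2}\circ L^{1/2}(L+\varepsilon)^{-1/2}\longrightarrow DL^{-1/2}\quad\text{strongly as }\varepsilon\downarrow0.
\end{equation}

\begin{theorem}\label{thm-general}
Let $1\le p<2$ and $\beta=2/p-1$. Assume \eqref{D}. Assume also that $\e^{-tL}$ is contractive in $L^p$, or that \eqref{H} holds. Then for all $f\in L^2(M,E)$ and $\lambda>0$,
\begin{equation}\label{weak}
\mu\big(|DL^{-1/2}f|>\lambda\big)\le C\beta^{-4}\int_M\min\Big(\frac{|f|^2}{\lambda^2},\frac{|f|^p}{\lambda^p}\Big)\,\d\mu.
\end{equation}
In particular, $DL^{-1/2}$ is of weak type $(p,p)$, and for $p<q<2$,
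\begin{equation}\label{strong}
\|DL^{-1/2}f\|_q^q\le C\beta^{-4}\Big(\frac1{q-p}+\frac1{2-q}\Big)\|f\|_q^q.
\end{equation}
\end{theorem}

The main step is to show that the partial sums of \eqref{repr} agree, outside a small set, with sections of small energy.

\begin{lemma}\label{lem-stop}
Let $U$, $f$ and $\Lambda$ be as in Section \ref{s2}, and let $v_n=\sum_{|j|\le n}2^jb_j$. There is a Lipschitz section $w$ on $\overline U$, vanishing on $\partial U$, such that
\[
\mu(w\ne v_n)\le C\beta^{-2}\Lambda,\qquad Q(w)\le C\beta^{-4}\Lambda.
\]
\end{lemma}

\begin{proof}
Let $\tau=1/(16(2n+1))$. For $-n\le j\le n+1$ define the Lipschitz function
\[
G_j=\max_{j-4\le i\le n}\min(1,|u_i|)+\sum_{i=j}^n\big(|b_i|^2+\tau\big).
\]
Then $G_j-G_{j+1}\ge|b_j|^2+\tau$. For a level $\ell\in(1/4,1/2)$, to be chosen later, put
\[
\chi_j=\min\Big(1,\frac{(\ell-G_{j+1})_+}{G_j-G_{j+1}}\Big)\quad(|j|\le n),\qquad w=\sum_{|j|\le n}2^j\chi_jb_j.
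\]
The function $\chi_j$ is Lipschitz and vanishes outside the open set $O_j=\{G_{j+1}<1/2\}$. Moreover,
\begin{equation}\label{Oj}
|u_i|<1/2\quad\text{on }O_j,\qquad j-3\le i\le n.
\end{equation}

\emph{Step 1: the exceptional set.} Consider a point where $\sup_i|u_i|\le1/8$ and $\sum_iB_i\le1/32$. By \eqref{Bb}, we have $G_{-n}\le\frac18+\frac1{16}+\frac1{16}<\ell$ there. So all $\chi_j$ equal $1$, and $w=v_n$ at this point. Lemmas \ref{lem-energy} and \ref{lem-max} now give $\mu(w\neq v_n)\le C\beta^{-2}\Lambda$, for every $\ell$.

\emph{Step 2: an identity for the energy.} Let $j<i$. The section $\chi_jb_j$ and its covariant derivative vanish almost everywhere outside the open set $\{G_{j+1}<\ell\}$. On that set $G_i<\ell$, so $\chi_i=1$. Therefore
\[
Q(\chi_ib_i,\chi_jb_j)=Q(b_i,\chi_jb_j)=\langle Lb_i,\chi_jb_j\rangle.
\]
Using \eqref{IMS} for the diagonal terms, we get $Q(w)=\mathrm I+\mathrm{II}$, where
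\[
\mathrm I=\sum_j4^j\langle Lb_j,\chi_j^2b_j\rangle+2\sum_{j<i}2^{i+j}\langle Lb_i,\chi_jb_j\rangle,\qquad
\mathrm{II}=\sum_j4^j\int|b_j|^2|\d\chi_j|^2,
\]
and the indices run from $-n$ to $n$.

\emph{Step 3: the term $\mathrm I$.} Let $j\le i\le n$. By \eqref{Lu}, \eqref{Bb} and \eqref{Oj}, on $O_j$ we have
\[
2^{i+j}|Lb_i||b_j|\le2^{j-i}\big(8|b_{i-2}|+6|b_{i-1}|+|b_i|\big)|b_j|\le C2^{j-i}\big(B_{i-2}+B_{i-1}+B_i+B_j\big).
\]
Summing and using Lemma \ref{lem-energy}, we get $|\mathrm I|\le C\Lambda$, for every $\ell$.

\emph{Step 4: the choice of $\ell$.} Outside $\{G_{j+1}<\ell<G_j\}$ the function $\chi_j$ equals $0$ or $1$, so $\d\chi_j=0$ almost everywhere there. On this set,
\[
\d\chi_j=-\frac{\chi_j\,\d G_j+(1-\chi_j)\,\d G_{j+1}}{G_j-G_{j+1}}.
\]
Since $|b_j|^2\le G_j-G_{j+1}$, it follows that
\[
\mathrm{II}\le S(\ell):=\sum_{|j|\le n}4^j\int\frac{\one_{\{G_{j+1}<\ell<G_j\}}}{G_j-G_{j+1}}\big(|\d G_j|^2+|\d G_{j+1}|^2\big).
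\]
Integration in $\ell$ cancels the denominator:
\begin{equation}\label{average}
\int_{1/4}^{1/2}S(\ell)\,\d\ell\le\sum_{|j|\le n}4^j\int_{O_j}\big(|\d G_j|^2+|\d G_{j+1}|^2\big).
\end{equation}
On $O_j$, \eqref{Oj} shows that $b_i=\tilde b_i$ for $j\le i\le n$, and that $\sum_{i=j}^n|b_i|^2\le|b_j|^2+G_{j+1}\le3/2$. By the Cauchy--Schwarz inequality,
\[
|\d G_j|^2+|\d G_{j+1}|^2\le C\sum_{i\ge j-4}\Big(\one_{\{|u_i|\le1\}}\big|\d|u_i|\big|^2+\big|\d|\tilde b_i|\big|^2\Big)\quad\text{a.e. on }O_j.
\]
By \eqref{geom} and Lemmas \ref{lem-energy} and \ref{lem-trunc}, the right-hand side of \eqref{average} is at most $C\beta^{-4}\Lambda$. Hence $S(\ell)\le C\beta^{-4}\Lambda$ for some $\ell\in(1/4,1/2)$. With this $\ell$ we have $Q(w)\le C\beta^{-4}\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
By Lemma \ref{lem-contr} we may assume \eqref{H}. It suffices to prove
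\begin{equation}\label{goal}
\mu\big(|DL^{-1/2}f|>1\big)\le C\beta^{-4}\int\Phi(f).
\end{equation}
Indeed, \eqref{weak} follows on replacing $f$ by $f/\lambda$, and \eqref{strong} follows on integrating \eqref{weak} against $q\lambda^{q-1}\,\d\lambda$.

The map $f\mapsto\int\Phi(f)$ is continuous on $L^2$. By Fatou's lemma, $F\mapsto\mu(|F|>1)$ is lower semicontinuous on $L^2$. So \eqref{goal} passes to $L^2$-limits. Replacing $\SR$ by $\SR+\varepsilon$ preserves \eqref{H} and \eqref{D}. By \eqref{eps}, we may therefore assume $L\ge\varepsilon>0$.

Consider first the Dirichlet realization $L_U$ and $f\in\CE$. Take $w$ from Lemma \ref{lem-stop}. Since $Dv_n=Dw$ almost everywhere on $\{v_n=w\}$,
\[
\mu(|Dv_n|>1)\le\mu(w\ne v_n)+\|Dw\|_2^2\le C\beta^{-4}\Lambda.
\]
Let $n\to\infty$ and use \eqref{repr}. This proves \eqref{goal} for $L_U$ and $f\in\CE$, and by density for all $f\in L^2(U,E)$.

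Now let $U$ increase to $M$, and let $f\in L^2(M,E)$. For $s\ge0$, the section $(L_U+s)^{-1}(\one_Uf)$ is the orthogonal projection of $(L+s)^{-1}f$ onto $H_0^1(U,E)$ for the scalar product $Q+s\langle\cdot,\cdot\rangle$. It therefore converges to $(L+s)^{-1}f$. From $L^{-1/2}=\frac1\pi\int_0^\infty(L+s)^{-1}s^{-1/2}\,\d s$ and dominated convergence,
\[
v_U:=L_U^{-1/2}(\one_Uf)\longrightarrow v:=L^{-1/2}f\quad\text{in }L^2.
\]
Moreover $Q(v_U)=\|\one_Uf\|_2^2\to\|f\|_2^2=Q(v)$. So $v_U\to v$ in the form norm, and $Dv_U\to Dv$ in $L^2$. This proves \eqref{goal} on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Take $E=\bigwedge^kT^*M$ and $\SR=\SR_h^{(k)}+\sigma$, so that $L=\Delta_\mu^{(k)}+\sigma$. Condition \eqref{RN} is \eqref{D} for $D=N^{-1}\nabla$. By Kato's inequality it also implies \eqref{H} with $\beta=1/N$. Since $2/(1+\beta)=p_N$, Theorem \ref{thm-general} gives the result.
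\end{proof}

\section{Proof of Theorem \ref{thm-FK}}\label{s4}

We reduce to the case $p=1$ of Theorem \ref{thm-general} by a Doob transform with a bounded function. This is a standard device for Schr\"odinger operators; see \cite[Chapter 9]{Gr09}.

\begin{proof}[Proof of Theorem \ref{thm-FK}]
Let $\sigma>\sigma_0$, and let $Q$ be the form of $\Delta_\mu^{(k)}+\sigma$. Denote the left-hand side of \eqref{FK} by $F_t(x)$ and put
\[
\varphi=\sigma\int_0^\infty\e^{-\sigma t}F_t\,\d t,\qquad\text{so that}\quad1\le\varphi\le K_\sigma.
\]
The Markov property gives $F_t=1+\int_0^t\e^{-s\Delta_\mu}(V_kF_{t-s})\,\d s$. Taking Laplace transforms, we get $\varphi-1=\int_0^\infty\e^{-\sigma s}\e^{-s\Delta_\mu}(V_k\varphi)\,\d s$. Approximate $V_k\varphi$ from below by compactly supported functions and use interior elliptic estimates. This shows that $\varphi\in W^{2,q}_{\rm loc}$ for all $q<\infty$, so $\varphi\in C^1$, and that
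\begin{equation}\label{gauge}
\Delta_\mu\varphi=V_k\varphi-\sigma(\varphi-1).
\end{equation}
For any positive $\psi$ of this regularity and any compactly supported Lipschitz form $b$, integration by parts gives
\begin{equation}\label{gs}
\|\nabla(\psi b)\|_2^2=\int_M\Big(|\nabla b|^2+\frac{\Delta_\mu\psi}{\psi}|b|^2\Big)\psi^2\,\d\mu.
\end{equation}

\emph{Strong positivity.} Take $\psi=\varphi-c$ with $0<c<1$. By \eqref{gauge},
\[
\frac{\Delta_\mu\psi}{\psi}\ge\frac{K_\sigma}{K_\sigma-c}V_k-\sigma.
\]
Insert this in \eqref{gs} with $b=a/\psi$, and let $c\uparrow1$. For smooth compactly supported forms $a$ of any degree we obtain
\[
\int_MV_k|a|^2\,\d\mu\le\Big(1-\frac1{K_\sigma}\Big)\big(\|\nabla a\|_2^2+\sigma\|a\|_2^2\big).
\]
In degree $0$ this gives the asserted strong positivity. In degree $k$ it gives $\|\nabla a\|_2^2\le K_\sigma Q(a)$.

\emph{Weak type $(1,1)$.} Let $\tilde\mu=\varphi^2\mu$. The map $b\mapsto\varphi b$ is unitary from $L^2(\tilde\mu)$ to $L^2(\mu)$, and is a bijection on compactly supported Lipschitz forms. By \eqref{gauge} and \eqref{gs},
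\[
\tilde Q(b):=Q(\varphi b)=\int_M\big(|\nabla b|^2+(\tilde\SR b,b)\big)\,\d\tilde\mu,\qquad\tilde\SR=\SR_h^{(k)}+V_k+\frac\sigma\varphi\ge0.
\]
By Kato's inequality, $\tilde Q$ satisfies \eqref{H} with $\beta=1$. Its operator is $\tilde L=\varphi^{-1}(\Delta_\mu^{(k)}+\sigma)\varphi$. The operator $\tilde Db=K_\sigma^{-1/2}\varphi^{-1}\nabla(\varphi b)$ satisfies \eqref{D} for $\tilde Q$ and $\tilde\mu$, and
\[
T_\sigma^{(k)}a=K_\sigma^{1/2}\varphi\,\tilde D\tilde L^{-1/2}(a/\varphi).
\]
Theorem \ref{thm-general} with $p=1$ now gives
\[
\mu\big(|T_\sigma^{(k)}a|>\lambda\big)\le\tilde\mu\big(|\tilde D\tilde L^{-1/2}(a/\varphi)|>K_\sigma^{-3/2}\lambda\big)\le\frac{CK_\sigma^{3/2}}\lambda\int_M|a|\varphi\,\d\mu\le\frac{CK_\sigma^{5/2}}\lambda\|a\|_1.
\]
If $\sigma_0=0$, then $K_\sigma=K$ for all $\sigma>0$, and we may let $\sigma\downarrow0$ in these estimates, using \eqref{eps}. The $L^p$-bounds follow by Marcinkiewicz interpolation.

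\emph{The last assertion.} Assume \eqref{LD} and \eqref{UE}. By \eqref{LD}, the measure of balls grows at most exponentially. Hence $\zeta=\infty$ almost surely \cite[Theorem 11.8]{Gr09}, and the Feynman--Kac formula gives $F_t(x)=\int_Mp_t^{V_k}(x,y)\,\mu(\d y)$. Conditions \eqref{LD} and \eqref{UE} imply the Gaussian bound
\[
p_t^{V_k}(x,y)\le\frac{C_1\e^{\tilde\sigma t}}{\mu(B(x,\sqrt t))}\exp\Big(-\frac{\operatorname{dist}(x,y)^2}{5t}\Big),
\]
with $\tilde\sigma=0$ if $\sigma_1=\sigma_2=0$; see \cite[proof of Theorem 2.3]{CTW}, which follows \cite{Gr97}. Summing over annuli of width $\sqrt t$ and using \eqref{LD}, we get
\[
F_t(x)\le C_2\e^{\tilde\sigma t}\sum_{i\ge0}(i+1)^m\e^{\sigma_1i\sqrt t-i^2/5}\le C_3\e^{(\tilde\sigma+5\sigma_1^2/2)t}.
\]
This is \eqref{FK}.
\end{proof}

\section{Proof of Theorem \ref{thm-sharp}}\label{s5}

We start with a one-dimensional lemma.

\begin{lemma}\label{lem-line}
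Let $\rho>0$, $0<\beta<1$ and $\nu=\e^{2\rho r}\d r$ on $\R$. Then
\begin{equation}\label{Hardy}
\|F\|_{L^q(\nu)}\le\frac q{2\rho}\|F'\|_{L^q(\nu)},\qquad F\in H^1(\nu),\ 1\le q<\infty.
\end{equation}
Let $H=-\partial_r^2-2\rho\,\partial_r-(1-\beta^2)\rho^2$. Then $\partial_rH^{-1/2}$ is unbounded in $L^q(\nu)$ for $q=2/(1+\beta)$.
\end{lemma}

\begin{proof}
We have $F(r)=-\int_0^\infty F'(r+s)\,\d s$, and translation by $s$ multiplies the $L^q(\nu)$-norm by $\e^{-2\rho s/q}$. This proves \eqref{Hardy}. In particular $H\ge\beta^2\rho^2$ in $L^2(\nu)$.

Let $q=2/(1+\beta)$. Then $H\e^{-2\rho r/q}=0$. The isometry $u\mapsto\e^{2\rho r/q}u$ from $L^q(\nu)$ to $L^q(\d r)$ therefore turns $\e^{-tH}$ into convolution with a Gaussian probability measure. It turns $H^{-1/2}=\pi^{-1/2}\int_0^\infty\e^{-tH}t^{-1/2}\,\d t$ into convolution with a positive measure of infinite mass, which is unbounded in $L^q(\d r)$. By \eqref{Hardy}, $\partial_rH^{-1/2}$ is unbounded as well.
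\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
All three examples have the form
\[
M=\R\times\mathbb T^{m-1},\qquad g=\d r^2+\phi(r)^2|\d x|^2,\qquad h=h(r),
\]
and are complete. Let $\nu=\e^h\phi^{m-1}\d r$ and $\omega=\phi^k\,\d x^1\wedge\dots\wedge\d x^k$. Then $|\omega|=1$. For $u=u(r)$ we have $\delta_\mu(u\omega)=0$ and $\d(u\omega)=(u'+k\phi'u/\phi)\,\d r\wedge\omega$. Applying $\delta_\mu$ gives
\[
\Delta_\mu^{(k)}(u\omega)=(\CL u)\,\omega,\qquad\CL=(\partial_r+k\phi'/\phi)^*(\partial_r+k\phi'/\phi),
\]
where the adjoint is taken in $L^2(\nu)$. Since $\CL$ is essentially self-adjoint on $C_c^\infty(\R)$, the same relation holds for functions of the two operators. By Kato's inequality,
\begin{equation}\label{reduce}
|T_\sigma^{(k)}(u\omega)|\ge\big|\partial_r(\CL+\sigma)^{-1/2}u\big|.
\end{equation}
By interpolation with $L^2$, weak type $(p,p)$ fails as soon as $T^{(k)}_\sigma$ is unbounded in $L^q$ for some $q\in(p,2)$.

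\smallskip
i) Take $\phi=1$, $h=2r$ and $\sigma=-A$. Then $V_k=0$, and \eqref{Hardy} with $q=2$ and $\rho=1$ gives strong positivity with constant $A$. Moreover $\CL+\sigma=H$ with $\beta=\sqrt{1-A}$. By Lemma \ref{lem-line} and \eqref{reduce}, $T^{(k)}_\sigma$ is unbounded in $L^{p(A)}$.

\smallskip
For ii) and iii), fix a rational number $\beta$ with $\sqrt{1-A}<\beta<1$ and $p<2/(1+\beta)$.

\smallskip
ii) Take $\phi=\e^r$ and $h=0$. Then $M$ has curvature $-1$ and $V_k=k(m-k)$. Let $\rho=(m-1)/2$, and choose $k,m$ with $k=(1-\beta)\rho$. By \eqref{Hardy},
\[
\int_MV_kf^2\,\d\mu\le\frac{k(m-k)}{\rho^2}\|\d f\|_2^2=\Big(1-\beta^2+\frac{1-\beta}\rho\Big)\|\d f\|_2^2.
\]
For large $m$ the constant is at most $A$. Moreover $\CL=-\partial_r^2-2\rho\,\partial_r-k(2\rho-k)=H$. So $T_0^{(k)}$ is unbounded in $L^{2/(1+\beta)}$.

\smallskip
iii) Take $m=k+1$, $\phi=\exp\big((1-\beta)r^2/(2k)\big)$ and $h=(1+\beta)r^2/2$. Then $\nu=\e^{r^2}\d r$.

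In degree $m-1$, the Hodge star conjugates $\SR^{(k)}$ to $\Ric$. The eigenvalues of $\Ric$ are $-k\phi''/\phi$ and $-\phi''/\phi-(k-1)(\phi'/\phi)^2$, and both are at least $-(1-\beta)-r^2/k$. The Hessian of $h$ is nonnegative, so $(\Hess h)^{(k)}$ is at most its trace $h''+kh'\phi'/\phi=1+\beta+(1-\beta^2)r^2$. Hence, for large $k$,
\[
V_k-2\le(1-\beta^2+1/k)\,r^2\le Ar^2.
\]
For $f\in C_c^\infty(\R)$ we have
\[
\int|f'|^2\,\d\nu=\int\big|(\e^{r^2/2}f)'\big|^2\,\d r+\int(r^2+1)f^2\,\d\nu.
\]
Thus $\Delta_\mu-V_k+2$ is strongly positive with constant $A$.

Let $\sigma\ge2$ and $u_0=\e^{-(1+\beta)r^2/2}$. A direct computation gives $\CL(u_0v)=u_0(-v''+2\beta rv'+2\beta v)$. Take $u=u_0\one_{[0,1]}$. By Mehler's formula,
\[
\e^{-t\CL}u(r)=\e^{-2\beta t}u_0(r)\,\mathbb P\big(\e^{-2\beta t}r+s_tZ\in[0,1]\big),\qquad s_t^2=\frac{1-\e^{-4\beta t}}{2\beta},
\]
where $Z$ is a standard Gaussian variable. For $r\ge2$ and $2\beta t\ge\log r$, the probability is bounded below by a positive constant. Hence $F=(\CL+\sigma)^{-1/2}u$ satisfies, for some $c_1,c_2>0$,
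\[
F(r)\ge c_1r^{-c_2}\e^{-(1+\beta)r^2/2},\qquad r\ge2.
\]
Choose $q$ with $p<q<2/(1+\beta)$, and suppose that $F'\in L^q(\nu)$. Since $F\in H^1(\nu)$, H\"older's inequality gives $F(r)\le\int_r^\infty|F'|\,\d s\le c_3\e^{-r^2/q}$ for $r\ge2$. This contradicts the lower bound. By \eqref{reduce}, $T_\sigma^{(k)}$ is unbounded in $L^q$.
\end{proof}

\begin{remark}
In Theorem \ref{thm-general}, which allows incomplete manifolds, contractivity cannot be weakened to uniform boundedness. Take $M=(0,\infty)$, $\mu=r^{-3}\d r$ and $L=\Delta_\mu-(4-s^2)r^{-2}$ with $0<s<1$. Hardy's inequality $4\|u/r\|_2^2\le\|u'\|_2^2$ gives \eqref{D} for $D=\frac s2\partial_r$. The heat kernel with respect to $\mu$ is
\[
\frac{(ry)^2}{2t}\,\e^{-(r^2+y^2)/4t}\,I_s\Big(\frac{ry}{2t}\Big),
\]
where $I_s$ is the modified Bessel function. We have $I_s(x)=O(x^s)$ at $0$ and $I_s(x)=O(x^{-1/2}\e^x)$ at infinity, so the $\mu(\d y)$-integral of the kernel is bounded uniformly in $r$ and $t$. Thus $\e^{-tL}$ is uniformly bounded in every $L^q$, $1\le q\le\infty$.

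The function $u=r^{2+s}\e^{-r^2}$ lies in the domain of $L$, and $u,Lu\in L^q$ for all $q\geq1$. Hence $L^{1/2}u\in L^q$. But $u'\notin L^q$ for $q\le2/(1+s)$, so $DL^{-1/2}$ is unbounded in $L^q$ for all these $q$.
\end{remark}

\section{Proof of Theorem \ref{thm-d}}\label{s6}

\begin{proof}[Proof of Theorem \ref{thm-d}]
Condition \eqref{RN} persists when $\sigma$ increases, and our bounds depend only on $N$ and $p$. By \eqref{eps} we may therefore assume $\sigma>0$. In any degree $l$,
\[
\big\langle(\Delta_\mu^{(l)}+\sigma)a,a\big\rangle=\|\d a\|_2^2+\|\delta_\mu a\|_2^2+\sigma\|a\|_2^2,
\]
so both $D=\d$ and $D=\delta_\mu$ satisfy \eqref{D}. If \eqref{RN} holds in degree $l$, then \eqref{H} holds with $\beta=1/N$. By Theorem \ref{thm-general}, the operators $\d(\Delta_\mu^{(l)}+\sigma)^{-1/2}$ and $\delta_\mu(\Delta_\mu^{(l)}+\sigma)^{-1/2}$ are then bounded in $L^p$ for $p_N<p\le2$. Taking $l=k$ proves the first assertion.

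Since $M$ is complete, $\d$ intertwines the heat semigroups in degrees $k$ and $k+1$ \cite{Str83,Bakry87}. Hence
\[
\big\langle\d(\Delta_\mu^{(k)}+\sigma)^{-1/2}a,b\big\rangle=\big\langle a,\delta_\mu(\Delta_\mu^{(k+1)}+\sigma)^{-1/2}b\big\rangle,\qquad a\in\Omega_c^k,\ b\in\Omega_c^{k+1}.
\]
The exponent conjugate to $p_N$ is $2N/(N-1)$. Taking $l=k+1$ therefore proves the second assertion.

Finally, let $\sigma=0$. In degree $0$, \eqref{RN} always holds with $N=1$. In degree $1$, \eqref{subcritical} gives $\langle\Delta_\mu^{(1)}a,a\rangle\ge(1-A)\|\nabla a\|_2^2$, which is \eqref{RN} with $N=(1-A)^{-1/2}$. The two assertions with $k=0$ now give the stated range.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Assaad} J. Assaad, \emph{Riesz transforms associated to Schr\"odinger operators with negative potentials}, arXiv:0909.4595.

\bibitem{Bakry87} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247, Springer, 1987, 137--172.

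\bibitem{BHV} R. Ba\~nuelos, M. Hormozi and A. Volberg, \emph{The Br\'ezis--Strauss decomposition and its applications}, arXiv:2612.06870.

\bibitem{BDG} R. Baumgarth, B. Devyver and B. G\"uneysu, \emph{Estimates for the covariant derivative of the heat semigroup on differential forms, and covariant Riesz transforms}, Math. Ann. 386 (2023), 1753--1798.

\bibitem{CDLY} P. Chen, X. T. Duong, J. Li and L. Yan, \emph{Riesz transforms on complete Riemannian manifolds for $p>2$}, arXiv:2611.35488.

\bibitem{CMO} P. Chen, J. Magniez and E. M. Ouhabaz, \emph{Riesz transforms on non-compact manifolds}, arXiv:1411.0137.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li and H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CTW} L.-J. Cheng, A. Thalmaier and F.-Y. Wang, \emph{Covariant Riesz transform on differential forms for $1<p\le2$}, arXiv:2212.10023.

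\bibitem{CTW2} L.-J. Cheng, A. Thalmaier and F.-Y. Wang, \emph{$L^p$-boundedness of the covariant Riesz transform on differential forms for $p>2$}, arXiv:2511.10922.

\bibitem{Cometx} T. Cometx, \emph{Littlewood--Paley--Stein functions for Hodge--de Rham and Schr\"odinger operators}, arXiv:1912.08471.

\bibitem{CD99} T. Coulhon and X. T. Duong, \emph{Riesz transforms for $1\le p\le2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem{CD03} T. Coulhon and X. T. Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. 56 (2003), 1728--1751.

\bibitem{Gr97} A. Grigor'yan, \emph{Gaussian upper bounds for the heat kernel on arbitrary manifolds}, J. Differential Geom. 45 (1997), 33--52.

\bibitem{Gr09} A. Grigor'yan, \emph{Heat Kernel and Analysis on Manifolds}, AMS/IP Stud. Adv. Math. 47, 2009.

\bibitem{Gundy} R. F. Gundy, \emph{A decomposition for $L^1$-bounded martingales}, Ann. Math. Statist. 39 (1968), 134--138.

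\bibitem{HW} Y. Han and B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem{LSV} V. Liskevich, Z. Sobol and H. Vogt, \emph{On the $L_p$-theory of $C_0$-semigroups associated with second-order elliptic operators. II}, J. Funct. Anal. 193 (2002), 55--76.

\bibitem{Magniez} J. Magniez, \emph{Riesz transforms of the Hodge--de Rham Laplacian on Riemannian manifolds}, arXiv:1410.0034.

\bibitem{Ou26} E. M. Ouhabaz, \emph{Weak type $(1,1)$ estimates for Riesz transforms of elliptic operators and magnetic Schr\"odinger operators}, arXiv:2610.19469.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, arXiv:2608.18068.

\bibitem{Str83} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

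\bibitem{ThW04} A. Thalmaier and F.-Y. Wang, \emph{Derivative estimates of semigroups and Riesz transforms on vector bundles}, Potential Anal. 20 (2004), 105--123.

\end{thebibliography}

\end{document}
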